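\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\N}{\mathsf{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spn}{span}

\begin{document}

\begin{center}
{\LARGE\bf A short classification of sub-Riemannian\\[0.15cm]
structures on 3D Lie groups}
\vskip 0.6cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of the Agrachev--Barilari classification of
left-invariant sub-Riemannian structures on three dimensional Lie groups. The
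main step is that a local isometry between two unimodular groups rotates
left-invariant frames by a constant angle. This follows from the Leibniz rule,
and it replaces both the curvature computation and the integrability argument
of the original proof. The invariance of the curvature $\kappa$ is obtained as
a consequence of the classification.
\end{abstract}

{\bf MSC classes}: 53C17 $\cdot$ 22E30 $\cdot$ 53C30

\smallskip
{\bf Keywords}: contact sub-Riemannian structures, unimodular Lie groups,
local isometries.

\section{Introduction}

A sub-Riemannian structure on a manifold consists of a bracket generating
distribution $\Delta$ and a smoothly varying inner product on it. We consider
rank two structures on a three dimensional Lie group that are invariant under
left translations, and call them simply \emph{structures}. A structure is given
by a Euclidean plane $\Delta$ in the Lie algebra $\g$ which is not a
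subalgebra.

Two numbers $\chi\geq0$ and $\kappa\in\R$, going back to \cite{agrexp}, are
attached to every structure (see Section \ref{sec:inv}). A dilation of the
metric multiplies them by a common positive factor, so one can always make the
structure \emph{normalized}, meaning that $\chi^2+\kappa^2$ equals $0$ or $1$.
Agrachev and Barilari \cite{AB} classified the normalized structures up to
local isometries in terms of these numbers. The purpose of this paper is to
give a simpler proof of their theorem.

\medskip
\emph{Remark.} Homogeneous sub-Riemannian spaces of dimension three were
classified earlier by Falbel and Gorodski \cite{FG}, using an adapted
connection. Perrone \cite{perrone} classified homogeneous contact Riemannian
three-manifolds in terms of Webster curvature and torsion, building on Milnor's
work \cite{milnor}. The proof in \cite{AB} is based on canonical frames; a
textbook account of the classification is in \cite[Chapter 17]{ABB}. The
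sub-Lorentzian analogue is treated in \cite{GMW} with a Cartan connection. The
isometry groups were determined by Biggs \cite{biggs}, who showed that for most
structures every isometry is a translation composed with an automorphism.

\medskip
The classification involves two families of models. In both, $f_0,f_1,f_2$ is
a basis of $\g$ and $f_1,f_2$ is an orthonormal basis of $\Delta$. For
$\chi\geq0$ and $\kappa\in\R$, the model $\U(\chi,\kappa)$ is defined by
\begin{equation}\label{eq:U}
[f_1,f_0]=(\chi+\kappa)f_2,\qquad [f_2,f_0]=(\chi-\kappa)f_1,\qquad
[f_2,f_1]=f_0 .
\end{equation}
For real numbers $\tau>\kappa$, the model $\N(\tau,\kappa)$ is defined by
\begin{equation}\label{eq:N}
[f_1,f_0]=2\tau f_2,\qquad [f_2,f_0]=0,\qquad
[f_2,f_1]=f_0+\sqrt{\tau-\kappa}\,f_2 .
\end{equation}
The first family is unimodular and the second is not. The Lie algebras that
occur are the following:
\begin{itemize}
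\item[] $\mathfrak h_3$, the Heisenberg algebra;
\item[] $\mathfrak{se}(2)$ and $\mathfrak{sh}(2)$, the semidirect products
$\R\ltimes\R^2$ given by Euclidean and by hyperbolic rotations;
\item[] $\mathfrak{su}(2)$ and $\mathfrak{sl}(2)$, the latter written
$\mathfrak{sl}_e(2)$ or $\mathfrak{sl}_h(2)$ according as its Killing form is
definite or indefinite on $\Delta$;
\item[] $\mathfrak{solv}^{\pm}$, semidirect products $\R\ltimes\R^2$ given by
an operator whose determinant has the sign $\pm$ and whose trace is nonzero;
\item[] $\mathfrak a(\R)\oplus\R$, where $\mathfrak a(\R)$ is the Lie algebra
of the group $A^+(\R)$ of maps $x\mapsto ax+b$ with $a>0$.
\end{itemize}

\begin{theorem}[Agrachev--Barilari]\label{t:class}
Every left-invariant sub-Riemannian structure on a 3D Lie group is locally
isometric to a model of Table \ref{tab} with the same invariants
$\chi,\kappa$. For $\kappa<0$ the models $\U(0,\kappa)$ and $\N(0,\kappa)$ are
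locally isometric, and no other two distinct models are. The classification up
to local isometries and dilations is obtained by keeping the normalized
models. Moreover:
\begin{itemize}
\item[$(i)$] A structure with $\chi=\kappa=0$ is locally isometric to the
Heisenberg group.
\item[$(ii)$] Given $\chi\geq0$ and $\kappa$ with $\chi^2+\kappa^2=1$, the
structures with these invariants form at most three local isometry classes.
Exactly one of these classes contains a structure on a unimodular group.
\item[$(iii)$] Let two structures have the same invariants, with $\chi>0$, or
with $\chi=0$ and $\kappa\geq0$. They are locally isometric if and only if
their Lie algebras are isomorphic.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
Model & Range of the invariants & Lie algebra\\
\hline
$\U(\chi,\kappa)$ & $\chi=\kappa=0$ & $\mathfrak h_3$\\
 & $\kappa>\chi$ & $\mathfrak{su}(2)$\\
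 & $\kappa=\chi>0$ & $\mathfrak{se}(2)$\\
 & $-\chi<\kappa<\chi$ & $\mathfrak{sl}_h(2)$\\
 & $\kappa=-\chi<0$ & $\mathfrak{sh}(2)$\\
 & $\kappa<-\chi$ & $\mathfrak{sl}_e(2)$\\
\hline
$\N(\chi,\kappa)$ & $\chi>0,\ \kappa<\chi$ & $\mathfrak{solv}^+$\\
$\N(-\chi,\kappa)$ & $\chi>0,\ \kappa<-\chi$ & $\mathfrak{solv}^-$\\
$\N(0,\kappa)$ & $\chi=0,\ \kappa<0$ & $\mathfrak a(\R)\oplus\R$\\
\hline
\end{tabular}
\caption{Classification}\label{tab}
\end{table}

Table \ref{tab} is the list drawn as Figure 1 in \cite{AB}. The equality of the
invariants in $(iii)$ is implicit in the original statement. It is needed,
since $\mathfrak{su}(2)$, for instance, carries a continuum of normalized
structures.

The exceptional pair in Theorem \ref{t:class} comes from a global isometry,
also found in \cite{AB}. Let $B\simeq A^+(\R)$ be the group of lower triangular
matrices in $SL(2)$ with positive diagonal.

\begin{theorem}\label{t:iso}
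The groups $B\times SO(2)$ and $SL(2)$ carry structures of type $\N(0,-1)$ and
$\U(0,-1)$, respectively, for which the product map
\[
\Psi:B\times SO(2)\to SL(2),\qquad \Psi(b,r)=br,
\]
is an isometry.
\end{theorem}

Let us say where the simplification lies. The proof in \cite{AB} has two
substantial analytic steps. The first is the invariance of $\kappa$ under
rotations of the frame by a variable angle, a second order computation which is
left to the reader there. The second, for $\chi=0$, is the construction of a
canonical frame by solving an overdetermined system for that angle. The proofs
based on a connection require instead its construction and its curvature. We
need none of this. Between unimodular groups, the angle by which an isometry
rotates the frames has zero horizontal derivatives, so it is constant
(Proposition \ref{p:rigid}). This separates the models $\U(0,\kappa)$ without
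any knowledge of the geometric meaning of $\kappa$. The algebra is also
shorter: one identity gives the normal forms for all values of $\chi$, and the
list of three dimensional Lie algebras is not needed to find them.

The other ingredients are known, and we include their proofs. The normal forms
\eqref{eq:U} and \eqref{eq:N} appear, up to notation, in \cite{perrone} and,
for $\chi>0$, in \cite{AB}. The rule for rotating a frame and the argument for
$\chi>0$ in Proposition \ref{p:rigid} are adapted from \cite{AB}. Berestovskii
\cite{berest} observed that the isometry of \cite{AB} comes from an Iwasawa
decomposition; the same idea for general semisimple groups is in \cite{CKLNO},
see also \cite{FL}. The contribution of this paper is the direct argument for
unimodular groups and its use to bypass the two steps above. We deal only with
left-invariant structures, so the uniformization result for general manifolds
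\cite[Corollary 2]{AB} is outside our scope.

\section{Basic definitions}

Elements of $\g$ are identified with left-invariant vector fields. The letter
$\Delta$ denotes both the plane in $\g$ and the distribution that it spans.

\begin{definition}
An \emph{isometry} is a diffeomorphism whose differential maps one distribution
isometrically onto the other. A \emph{local isometry} between two structures is
an isometry between nonempty connected open subsets of the groups. An
\emph{isomorphism} of structures is an isomorphism of Lie algebras $\g\to\g'$
that maps $\Delta$ isometrically onto $\Delta'$.
\end{definition}

Left translations are isometries, so being locally isometric is an equivalence
relation. Isomorphic structures are locally isometric, because an isomorphism
of Lie algebras integrates to a local isomorphism of the groups.

Choose an orientation of $\Delta$ and let $f_1,f_2$ be a positive orthonormal
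frame. A one form $\omega$ with kernel $\Delta$ satisfies
$d\omega(f_1,f_2)=\omega([f_2,f_1])\neq0$. Hence there is exactly one such form
with $d\omega(f_1,f_2)=1$, and it does not depend on the positive orthonormal
frame.

\begin{definition}
The \emph{Reeb field} $f_0$ is defined by $\omega(f_0)=1$ and
$d\omega(f_0,\cdot)=0$. Equivalently, it is the vector field for which
$[f_2,f_1]-f_0$, $[f_1,f_0]$ and $[f_2,f_0]$ are sections of $\Delta$.
\end{definition}

Local isometries that respect the orientations of the distributions preserve
$\omega$, hence $f_0$. In particular $f_0\in\g$.

\section{Sub-Riemannian invariants}\label{sec:inv}

Let $f_1,f_2$ be a positive orthonormal basis of $\Delta\subset\g$. The bracket
of $\g$ is described by a vector $v\in\Delta$ and an operator
$D:\Delta\to\Delta$, namely
\begin{equation}\label{eq:vD}
[f_2,f_1]=f_0+v,\qquad [X,f_0]=DX\quad(X\in\Delta).
\end{equation}
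Neither $v$ nor $D$ changes when the basis is rotated by a constant angle.

\begin{lemma}\label{l:jacobi}
The Jacobi identity for \eqref{eq:vD} is equivalent to $\tr D=0$ and $Dv=0$.
The Lie algebra $\g$ is unimodular if and only if $v=0$.
\end{lemma}

\begin{proof}
The identity $[[f_2,f_1],f_0]=[Df_2,f_1]+[f_2,Df_1]$ reads
$Dv=(\tr D)(f_0+v)$. Since $Dv\in\Delta$, this gives the first claim. If
$v=v_1f_1+v_2f_2$, the traces of $\ad f_0$, $\ad f_1$, $\ad f_2$ are $0$,
$-v_2$, $v_1$, which gives the second.
\end{proof}

Let $J$ be the rotation of $\Delta$ by a right angle, $Jf_1=f_2$, and write
\[
D=S+kJ,\qquad S \text{ symmetric},\quad k\in\R .
\]
The operator $S$ is traceless by Lemma \ref{l:jacobi}.

\begin{definition}
The number $\chi\geq0$ is such that $S$ has eigenvalues $\pm\chi$, and
$\kappa=k-|v|^2$.
\end{definition}

Reversing the orientation changes the signs of $f_0,v,D,J,S$ and leaves $k$
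unchanged. Thus $\chi$ and $\kappa$ do not depend on the orientation, and they
are preserved by isomorphisms of structures. We do not assume that local
isometries preserve them.

\begin{remark}
In the notation of \cite{AB} one has $Df_i=c_{0i}^1f_1+c_{0i}^2f_2$ and
$v=c_{12}^1f_1+c_{12}^2f_2$. Then $S$ is the operator of the quadratic form
$c_{01}^1h_1^2+(c_{01}^2+c_{02}^1)h_1h_2+c_{02}^2h_2^2$, and
$\kappa=\frac12(c_{01}^2-c_{02}^1)-(c_{12}^1)^2-(c_{12}^2)^2$. So our $\chi$
and $\kappa$ are those of \cite[Section 3]{AB}, evaluated on a left-invariant
frame.
\end{remark}

\section{Canonical frames}

We first classify the structures up to isomorphism. By Lemma \ref{l:jacobi},
both \eqref{eq:U} and \eqref{eq:N} define Lie algebras, and only the former are
unimodular. In both cases $f_0$ is the Reeb field. The invariants of
$\U(\chi,\kappa)$ are $\chi,\kappa$. In $\N(\tau,\kappa)$ we have $k=\tau$ and
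$Sf_1=\tau f_2$, $Sf_2=\tau f_1$, so its invariants are $|\tau|,\kappa$. Hence
Table \ref{tab} lists each model once, with the correct invariants.

\begin{proposition}\label{p:normal}
Every structure is isomorphic to exactly one model. The Lie algebras of the
models are those of Table \ref{tab}, and distinct models with the same
$\chi,\kappa$ have nonisomorphic Lie algebras.
\end{proposition}

\begin{proof}
If $v=0$, then $k=\kappa$. Let $e$ be a unit vector with $Se=\chi e$, so that
$SJe=-\chi Je$. The basis $f_1=(e-Je)/\sqrt2$, $f_2=(e+Je)/\sqrt2$ is positive
and orthonormal, with $Sf_1=\chi f_2$ and $Sf_2=\chi f_1$. This gives
\eqref{eq:U}.

If $v\neq0$, take the positive orthonormal basis with $f_2=v/|v|$. By Lemma
\ref{l:jacobi}, $Df_2=0$ and $Df_1=2\tau f_2$ for some $\tau\in\R$. Then
$k=\tau$ and $|v|^2=\tau-\kappa$, which gives \eqref{eq:N}.

We now identify the Lie algebras. The Killing form of $\U(\chi,\kappa)$ in the
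basis $f_1,f_2,f_0$ is
\[
-2\,\mathrm{diag}\,(\kappa+\chi,\ \kappa-\chi,\ \kappa^2-\chi^2).
\]
For $\kappa\neq\pm\chi$ it is nondegenerate, and its signs give the rows
$\mathfrak{su}(2)$, $\mathfrak{sl}_h(2)$, $\mathfrak{sl}_e(2)$. For
$\kappa=\chi>0$, $\ad f_1$ acts on the abelian ideal $\spn\{f_0,f_2\}$ with
eigenvalues $\pm i\sqrt{2\chi}$, giving $\mathfrak{se}(2)$. For
$\kappa=-\chi<0$, $\ad f_2$ acts on the abelian ideal $\spn\{f_0,f_1\}$ with
eigenvalues $\pm\sqrt{2\chi}$, giving $\mathfrak{sh}(2)$. For $\chi=\kappa=0$
we get $\mathfrak h_3$.

In $\N(\tau,\kappa)$ put $c=\sqrt{\tau-\kappa}$. Then $\ad f_1$ acts on the
abelian ideal $\mathfrak n=\spn\{f_0,f_2\}$ by the matrix
\[
L=\begin{pmatrix}0&-1\\ 2\tau&-c\end{pmatrix},\qquad
\det L=2\tau,\quad \tr L=-c\neq0 .
\]
For $\tau=0$ the eigenvalues are $0$ and $-c$, so
$\g\simeq\mathfrak a(\R)\oplus\R$. For $\tau\neq0$ we get
$\mathfrak{solv}^{\pm}$ according to the sign of $\tau$. In this case
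$\mathfrak n=[\g,\g]$, and any element outside $\mathfrak n$ acts on it by a
nonzero multiple of $L$. So the sign of $\tau$ depends only on the Lie algebra.

The models with given $\chi,\kappa$ are among $\U(\chi,\kappa)$ and
$\N(\pm\chi,\kappa)$. Their Lie algebras are therefore distinguished by
unimodularity and by the sign of $\tau$. Uniqueness follows, since isomorphisms
preserve $\chi$ and $\kappa$.
\end{proof}

The next statement is the key step. It passes from local isometries to
isomorphisms.

\begin{proposition}\label{p:rigid}
Locally isometric structures have the same $\chi$. If $\chi>0$, or if both Lie
algebras are unimodular, then they are isomorphic.
\end{proposition}

\begin{proof}
Use a local isometry to identify its domain $O$ with its image, and mark with a
prime the objects coming from the second group. Orient $\Delta'$ so that the
orientations agree on $O$. Then $f_0'=f_0$ and $J'=J$, and the two
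left-invariant positive orthonormal frames are related by
\[
f_1'=\cos\theta\,f_1+\sin\theta\,f_2,\qquad
f_2'=-\sin\theta\,f_1+\cos\theta\,f_2
\]
for a smooth function $\theta:O\to\R/2\pi\mathbb Z$. Regard $v,D$ and $v',D'$
as fields of vectors and of operators on $O$, with constant coefficients in
their respective frames. We claim that
\begin{equation}\label{eq:rot}
v'=v+f_1(\theta)f_1+f_2(\theta)f_2,\qquad D'=D-f_0(\theta)J .
\end{equation}
Fix $q\in O$. A constant rotation of $f_1',f_2'$ changes none of
$v',D',d\theta$, so we may assume $\theta(q)=0$. At $q$ we then have
$f_i'=f_i$, $d(\cos\theta)=0$ and $d(\sin\theta)=d\theta$. The Leibniz rule
gives, at $q$,
\[
[f_2',f_1']=[f_2,f_1]+f_1(\theta)f_1+f_2(\theta)f_2,\qquad
[f_i',f_0]=[f_i,f_0]-f_0(\theta)Jf_i ,
\]
and this is \eqref{eq:rot}. Taking symmetric parts we find $S'=S$, so
$\chi'=\chi$.

If $\chi>0$, the eigenline of $S=S'$ for the eigenvalue $\chi$ makes a constant
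angle with $f_1$ and a constant angle with $f_1'$. Hence $\theta$ is constant.

If both Lie algebras are unimodular, then $v=v'=0$, and \eqref{eq:rot} gives
$f_1(\theta)=f_2(\theta)=0$. Therefore $f_0(\theta)=[f_2,f_1](\theta)=0$, and
again $\theta$ is constant.

When $\theta$ is constant, $f_0,f_1,f_2$ and $f_0,f_1',f_2'$ span over $\R$ the
same Lie algebra of vector fields on $O$, and $f_1,f_2$ and $f_1',f_2'$ are
orthonormal bases of the same plane in it. So the structures are isomorphic.
\end{proof}

\section{Proof of Theorem \ref{t:class}}

By Proposition \ref{p:normal}, every structure is isomorphic, hence locally
isometric, to a model with the same invariants. The dilation
$f_i\mapsto\lambda f_i$ ($i=1,2$, $\lambda>0$) replaces $f_0$ by
$\lambda^2f_0$, and multiplies the parameters $\chi,\kappa,\tau$ in
\eqref{eq:U} and \eqref{eq:N} by $\lambda^2$. So every model has exactly one
normalized model among its dilations. It remains to decide which models are
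locally isometric. By Proposition \ref{p:rigid}, we only have to compare models
with the same $\chi$.

\subsection{Case $\chi>0$}

Locally isometric models are isomorphic by Proposition \ref{p:rigid}. Hence
they coincide, by Proposition \ref{p:normal}.

\subsection{Case $\chi=0$}

The models are $\U(0,\kappa)$ for $\kappa\in\R$ and $\N(0,\kappa)$ for
$\kappa<0$. Theorem \ref{t:iso}, whose proof below is independent of this
section, shows after a dilation that $\N(0,\kappa)$ is locally isometric to
$\U(0,\kappa)$. The models $\U(0,\kappa)$ are unimodular. So if two of them are
locally isometric, they are isomorphic by Proposition \ref{p:rigid}, and they
have the same $\kappa$.

\medskip
This proves the classification, and shows in particular that local isometries
preserve $\kappa$. For $(i)$, the only model with $\chi=\kappa=0$ is the
Heisenberg structure $\U(0,0)$. For $(ii)$, the models with given invariants
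are $\U(\chi,\kappa)$, which always exists, and at most two others,
$\N(\pm\chi,\kappa)$, which are not unimodular. In the range of $(iii)$ the
exceptional pair does not occur, so two structures are locally isometric
exactly when they have the same model. For structures with equal invariants,
Proposition \ref{p:normal} says that this happens exactly when the Lie algebras
are isomorphic. \qed

\section{Proof of Theorem \ref{t:iso}}

The matrices
\[
g_1=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
g_2=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
g_0=\frac12\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\]
satisfy $[g_1,g_0]=-g_2$, $[g_2,g_0]=g_1$ and $[g_2,g_1]=g_0$. Thus the
orthonormal frame $g_1,g_2$ defines on $SL(2)$ the structure $\U(0,-1)$. Its
plane consists of the symmetric traceless matrices, with inner product
$2\tr(XY)$.

The Lie algebra of $B$ is spanned by $g_1$ and $g_2+g_0$, and that of $SO(2)$
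by $g_0$. On the direct product $B\times SO(2)$ set
\[
f_1=(g_1,0),\qquad f_2=(g_2+g_0,\,-g_0),\qquad f_0=(0,g_0).
\]
Then $f_0$ is central and $[f_2,f_1]=(g_0+g_2,0)=f_0+f_2$. So the orthonormal
frame $f_1,f_2$ defines the structure $\N(0,-1)$.

The map $\Psi$ is a diffeomorphism, by Gram--Schmidt orthonormalization of the
rows of a matrix. Since $SO(2)$ is abelian, the differential of $\Psi$ at
$(b,r)$ sends the left-invariant field $(X,Y)$ to $bXr+brY=b(X+Y)r$. Hence
\[
d\Psi(f_i)=b\,g_i\,r=\Psi(b,r)\,(r^{-1}g_ir),\qquad i=1,2 .
\]
Conjugation by a rotation preserves the symmetric traceless matrices and their
inner product. So $d\Psi(f_1),d\Psi(f_2)$ is an orthonormal frame of the
structure on $SL(2)$, and $\Psi$ is an isometry. \qed

\begin{remark}
The explicit formula of \cite[Theorem 3]{AB} is the product $br$ for
\[
b=\frac1{\sqrt{\rho\cos\alpha}}
\begin{pmatrix}1&0\\ \rho\sin\alpha&\rho\cos\alpha\end{pmatrix},\qquad
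r=\begin{pmatrix}\cos\varphi&\sin\varphi\\-\sin\varphi&\cos\varphi\end{pmatrix},
\]
where $\rho>0$ and $|\alpha|<\pi/2$. Theorem \ref{t:iso} also shows that, when
$\chi=0$, the unimodularity of just one of the two Lie algebras is not enough
in Proposition \ref{p:rigid}.
\end{remark}

\end{document}
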